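\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gg}{\mathbb{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Involutions and equivariant sections]{Involutions on the affine Grassmannian and equivariant sections of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braverman and Finkelberg identified the big cell of the affine Grassmannian of $G$ with the moduli space of framed $\Gg_m$-equivariant principal $G$-bundles on $\Pp^2$. Henderson proved that the nontrivial Weyl group element of $\SL(2)$ then acts by the involution $\gamma(t^{-1})\mapsto\gamma(-t^{-1})^{-1}$. We give a short proof. The action of $\Gg_m$ contracts two of the standard charts of $\Pp^2$, so the bundle has a canonical section on each of them. The Braverman--Finkelberg map is the transition function between these two sections, and the Weyl group element exchanges them.
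\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}

Fix a complex semisimple group $G$ that is simply connected. Write $G[t^{-1}]_1$ for the group of morphisms $\gamma:\Aa^1\to G$ with $\gamma(0)=1$, the coordinate on $\Aa^1$ being called $t^{-1}$. This group has two geometric descriptions.
\begin{itemize}
\item It is the big open cell $\Gr_0$ in the affine Grassmannian of $G$.
\item By a theorem of Braverman and Finkelberg~\cite[Theorem 5.2]{bf}, it parametrizes the framed principal $G$-bundles on $\Pp^2$ that are equivariant for the diagonal torus $\Gg_m\subset\SL(2)$. We denote their bijection by
\[
\Psi:\Bun_G(\Aa^2/\Gg_m)\to\Gr_0.
\]
\end{itemize}
Achar and Henderson~\cite{ah} introduced the involution
\[
\iota:\Gr_0\to\Gr_0,\qquad \gamma(t^{-1})\mapsto\gamma(-t^{-1})^{-1},
\]
and Henderson~\cite{h} showed that $\Psi$ matches it with the action of $w=[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}]$ on bundles. The obstacle is that the definition of $\Psi$ treats the coordinates $t,u$ of $\Aa^2$ differently.

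We remove this asymmetry by letting the group action trivialize the bundle. The torus $\Gg_m$ has two fixed points on the line at infinity, one attracting and one repelling. On the standard chart around each of them, the framing extends uniquely to an equivariant section. These sections satisfy
\[
s_1=s_2\,\gamma\bigl((tu)^{-1}\bigr)
\]
for some $\gamma\in G[t^{-1}]_1$, and $\gamma$ is the value of $\Psi$. Exchanging $t$ and $u$ exchanges $s_1$ and $s_2$, so it inverts $\gamma$.

\subsection{The main theorem}

The full statement concerns the normalizer of $\Gg_m$ in $\GL(2)$. Numbered references to~\cite{h} follow its arXiv version.

\begin{thm}[{\cite[Theorem 1.1]{h}}]\label{thm:main}
Transport the action of $N_{\GL(2)}(\Gg_m)$ from $\Bun_G(\Aa^2/\Gg_m)$ to $\Gr_0$ by means of $\Psi$. Then:
\begin{enumerate}
\item $[\begin{smallmatrix}\alpha&0\\0&\beta\end{smallmatrix}]$ sends $\gamma(t^{-1})$ to $\gamma(\alpha\beta t^{-1})$, for all $\alpha,\beta\in\C^\times$;
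\item $[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}]$ sends $\gamma(t^{-1})$ to $\gamma(t^{-1})^{-1}$.
\end{enumerate}
In particular, $w$ acts as $\iota$.
\end{thm}

Henderson's proof~\cite[Propositions 3.2--3.5 and 3.7]{h} uses the triviality of $G$-bundles on the affine plane to present the moduli space by cocycles on four charts of $\Pp^1\times\Pp^1$. It factorizes these cocycles in loop groups by an argument with jumping lines, and shows that the gauge group acts freely. It then extracts an invariant, which is identified with $\Psi$ through a normal form coming from the Cartan decomposition.

None of those steps occurs in our proof of Theorem~\ref{thm:main}. Its only tool is the decomposition of a $\Gg_m$-module into weight spaces. From~\cite{bf} it takes only the definition of $\Psi$, and it shows along the way that this definition makes sense.

For completeness we also deduce the description of the fixed points of $\iota$. Let $N=\langle\Gg_m,w\rangle$ be the normalizer of $\Gg_m$ in $\SL(2)$. For a dominant coweight $\lambda$, let $\Xi(\lambda)$ be the set of conjugacy classes of those homomorphisms $N\to G$ that restrict on $\Gg_m$ to a conjugate of $\lambda$. The remaining notation is recalled in Section~\ref{sec:recollections}.

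\begin{thm}[{\cite[Theorem 1.3]{h}}]\label{thm:N}
The map $\Psi$ identifies $\Bun_G(\Aa^2/N)$ with $(\Gr_0)^\iota$, and for each dominant coweight $\lambda$ it gives an isomorphism of varieties
\[
\Bun_G^\lambda(\Aa^2/N)\cong(\Gr_0^\lambda)^\iota.
\]
The left side is the disjoint union of the open and closed subvarieties $\Bun_G^\xi(\Aa^2/N)$ for $\xi\in\Xi(\lambda)$. Their images $(\Gr_0)^{\iota,\xi}$ decompose the right side in the same way.
\end{thm}

\begin{rmk}
Several ingredients have appeared before. Lemma~\ref{lem:section} is a form of the equivariant Nakayama lemma; see Bass and Haboush~\cite[Section 6]{bh} for vector bundles, and Biswas, Dey and Poddar~\cite{bdp} for related results on principal bundles. Henderson obtains $\gamma((tu)^{-1})$ as a transition function on $\Pp^2$ after his main theorem~\cite[Proposition 3.13]{h}. For $G=\SL(r)$, he writes down our two sections in ADHM coordinates in the proof of~\cite[Proposition 4.8]{h}. Our contribution is to construct the sections first, for every $G$, from the action alone. One can view $\gamma$ as transport along the orbits $tu=\mathrm{const}$ from one fixed point to the other, much like the scattering matrix of a singular monopole~\cite[Section 6]{bdg}.
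\end{rmk}

\subsection{Structure of the paper}

Section~\ref{sec:recollections} fixes notation and recalls the definition of $\Psi$. The proof of Theorem~\ref{thm:main} occupies \S\S\ref{ss:sections}--\ref{ss:proof}. In \S\ref{ss:inverse} we recover the bijectivity of $\Psi$ from the same two sections, and in \S\ref{ss:N} we deduce Theorem~\ref{thm:N}.

\section{Recollections}\label{sec:recollections}

\subsection{The affine Grassmannian}

Write $G[t]$ for $G(\C[t])$, and similarly for other rings. The affine Grassmannian is $\Gr=G[t,t^{-1}]/G[t]$. The map $\gamma\mapsto\gamma(t^{-1})G[t]$ identifies $G[t^{-1}]_1$ with an open subset $\Gr_0\subset\Gr$. By the Cartan decomposition, $\Gr_0$ is the disjoint union, over dominant coweights $\lambda$, of the varieties
\[
\Gr_0^\lambda=G[t^{-1}]_1\cap G[t]\,t^\lambda\,G[t].
\]

\subsection{Framed bundles on $\Pp^2$}

Let $[x_0:x_1:x_2]$ be homogeneous coordinates on $\Pp^2$, and let $U_i$ be the chart $x_i\neq0$. Thus $U_0=\Aa^2$ has coordinates $t=x_1/x_0$ and $u=x_2/x_0$, and its complement is the line $\ell_\infty$. The origins of $U_0,U_1,U_2$ are
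\[
p_0=[1:0:0],\qquad p_1=[0:1:0],\qquad p_2=[0:0:1].
\]
The group $\GL(2)$ acts linearly on $(x_1,x_2)$, and $z\in\Gg_m$ acts by $(t,u)\mapsto(zt,z^{-1}u)$.

We let $G$ act on principal bundles from the right, and we regard trivializations as sections. A \emph{framed bundle} $(\cF,\Phi)$ is a principal $G$-bundle $\cF$ on $\Pp^2$ with a section $\Phi$ over $\ell_\infty$. For a closed subgroup $\Gamma\subseteq\SL(2)$, a \emph{$\Gamma$-equivariant} framed bundle is also equipped with an action of $\Gamma$ on $\cF$. This action must lift the action on $\Pp^2$, commute with $G$, and make $\Phi$ equivariant. The moduli space of these objects is $\Bun_G(\Aa^2/\Gamma)$. Its algebraic structure is that of the $\Gamma$-fixed locus in the fine moduli space of all framed bundles~\cite[Section 4.4]{bf}.

The action of $\Gamma$ on the fibre $\cF_{p_0}$ defines a conjugacy class of homomorphisms $\Gamma\to G$. A superscript $\lambda$ or $\xi$ on $\Bun_G$ prescribes this class for $\Gg_m$ or $N$ respectively.

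An element $a\in N_{\GL(2)}(\Gg_m)$ acts on $\Bun_G(\Aa^2/\Gg_m)$ by pull-back along $a^{-1}$. So $a\cdot(\cF,\Phi)$ has fibre $\cF_{a^{-1}p}$ at $p$ and framing $\Phi\circ a^{-1}$, and $z\in\Gg_m$ acts on it as $a^{-1}za$ acts on $\cF$.

\subsection{The Braverman--Finkelberg map}\label{ss:bf}

The map $\Psi$ is defined in the proof of~\cite[Theorem 5.2]{bf}, using the compactification $\Pp^1\times\Pp^1$ of $\Aa^2$. Framed bundles on $\Pp^1\times\Pp^1$ and on $\Pp^2$ are identified by pulling back to the common blow-up~\cite[Section 4.1]{bfg}. This changes neither the bundle on $\Aa^2$ nor the framed bundle on the closure of a horizontal line. We can therefore state the definition on $\Pp^2$.

Let $(\cF,\Phi)\in\Bun_G(\Aa^2/\Gg_m)$. For $c\in\C^\times$, the closure $L_c$ of the line $u=c$ meets $\ell_\infty$ at $p_1$. First one trivializes $\cF$ along these lines. That is, one takes the section $h$ of $\cF$ over $\{(t,u)\in\Aa^2\mid u\neq0\}$ with the following property:
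\begin{equation}\label{eqn:horizontal}
\text{for each $c\in\C^\times$, $h(\,\cdot\,,c)$ extends to $L_c$ with value $\Phi(p_1)$ at $p_1$.}
\end{equation}
There is at most one such $h$, because a morphism $\Pp^1\to G$ is constant. Then $\Psi(\cF,\Phi)$ is the point of $\Gr$ given by the restriction of $\cF$ to the line $t=1$, trivialized by $h$ away from $u=0$. Explicitly, if $s$ is any section of $\cF$ over the affine line $t=1$, then
\begin{equation}\label{eqn:psi}
\Psi(\cF,\Phi)=k(t)\,G[t],\qquad\text{where}\quad s(1,u)=h(1,u)\,k(u).
\end{equation}

The case $\mu=0$ of~\cite[Theorem 5.2]{bf} states that $\Psi$ restricts to an isomorphism of varieties
\begin{equation}\label{eqn:bf}
\Bun_G^\lambda(\Aa^2/\Gg_m)\cong\Gr_0^\lambda
\end{equation}
for every dominant $\lambda$. We use this statement only in \S\ref{ss:N}.

\section{Moduli-space interpretations}

\subsection{Equivariant sections}\label{ss:sections}

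\begin{lem}\label{lem:section}
Let $\Gg_m$ act linearly on a vector space $U$, with weights that are all positive or all negative. Let $\cF$ be a $\Gg_m$-equivariant principal $G$-bundle on $U$, and let $y\in\cF_0$ be a fixed point. Then $\cF$ has a unique equivariant section $s$ with $s(0)=y$.
\end{lem}

\begin{proof}
Every orbit has $0$ in its closure, so every nonempty closed $\Gg_m$-stable subset of $U$ contains $0$. In particular, an invariant morphism from $U$ to a variety is constant. Applied to the ratio of two equivariant sections, this gives uniqueness.

For existence, embed $G$ in $\GL(n)$. Then $\cF$ lies in the frame bundle of the associated vector bundle $\cE$, and $y$ is a basis of $\cE_0$ consisting of fixed vectors. Since $U$ is affine, these vectors extend to sections of $\cE$. Replacing each section by its component of weight zero makes it equivariant and keeps its value at $0$. The locus where the resulting sections fail to be a basis is closed and stable and misses $0$, so it is empty. Thus we have an equivariant frame $s$ of $\cE$ with $s(0)=y$.

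Relative to this frame, the subbundle $\cF\subset U\times\GL(n)$ is given by an invariant morphism $U\to\GL(n)/G$. This morphism is constant, and its value at $0$ is the identity coset. Hence $s$ is a section of $\cF$.
\end{proof}

\subsection{$\Gg_m$-equivariant bundles}

Let $(\cF,\Phi)\in\Bun_G(\Aa^2/\Gg_m)$. The action of $\Gg_m$ scales the coordinates $(1/t,u/t)$ of $U_1$ with weights $(-1,-2)$, and the coordinates $(1/u,t/u)$ of $U_2$ with weights $(1,2)$. For $i=1,2$, Lemma~\ref{lem:section} therefore gives a unique equivariant section
\[
s_i:U_i\to\cF\qquad\text{with}\quad s_i(p_i)=\Phi(p_i).
\]
By uniqueness on the linear subspace $U_i\cap\ell_\infty$, we have $s_i=\Phi$ on that subspace.

\begin{prop}\label{prop:transition}
There is a unique $\gamma\in G[t^{-1}]_1$ such that
\begin{equation}\label{eqn:transition}
s_1=s_2\,\gamma\bigl((tu)^{-1}\bigr)\quad\text{on }U_1\cap U_2,
\end{equation}
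and $\Psi(\cF,\Phi)=\gamma$.
\end{prop}

\begin{proof}
The regular functions on $U_1\cap U_2$ are spanned by the monomials $t^iu^j$ with $i+j\leq0$. So the invariant ones are the polynomials in $(tu)^{-1}=x_0^2/(x_1x_2)$. The ratio of $s_1$ and $s_2$ is an invariant morphism to the affine variety $G$, so it equals $\gamma((tu)^{-1})$ for a unique morphism $\gamma:\Aa^1\to G$. On $\ell_\infty$ the two sections agree, so $\gamma(0)=1$.

On the line $u=c$ we have $s_2=s_1\,\gamma(c^{-1}t^{-1})^{-1}$ for $t\neq0$. The right side is regular at the point $p_1\in L_c$, where $t=\infty$, and its value there is $s_1(p_1)=\Phi(p_1)$. Thus $h=s_2$ satisfies~\eqref{eqn:horizontal}. The line $t=1$ lies in $U_1$, so we may take $s=s_1$ in~\eqref{eqn:psi}. Then $k(u)=\gamma(u^{-1})$, which says that $\Psi(\cF,\Phi)=\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

Let $a\in N_{\GL(2)}(\Gg_m)$, and let $s_1',s_2',\gamma'$ be attached to $a\cdot(\cF,\Phi)$. The section $s_i\circ a^{-1}$ of the pulled-back bundle is defined on $aU_i$, is equivariant, and agrees with the framing at $ap_i$. By uniqueness, it is the canonical section on that chart.

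If $a=[\begin{smallmatrix}\alpha&0\\0&\beta\end{smallmatrix}]$, then $a$ preserves both charts, so $s_i'=s_i\circ a^{-1}$. Composing~\eqref{eqn:transition} with $a^{-1}$ gives $s_1'=s_2'\,\gamma(\alpha\beta(tu)^{-1})$. Hence $\gamma'(t^{-1})=\gamma(\alpha\beta t^{-1})$.

If $a=[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}]$, then $a$ exchanges the charts, so $s_2'=s_1\circ a^{-1}$ and $s_1'=s_2\circ a^{-1}$. Since $a$ preserves $tu$, composing~\eqref{eqn:transition} with $a^{-1}$ gives $s_2'=s_1'\,\gamma((tu)^{-1})$. Hence $\gamma'=\gamma^{-1}$.

By Proposition~\ref{prop:transition}, this proves (1) and (2). The last assertion follows from $w=[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}][\begin{smallmatrix}0&1\\1&0\end{smallmatrix}]$. \qed

\subsection{The inverse of $\Psi$}\label{ss:inverse}

The proof above did not use the bijectivity of $\Psi$, which can also be read off from the two sections. The gluing formula~\eqref{eqn:glue} is Henderson's~\cite[Proposition 3.13]{h}.

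\begin{prop}\label{prop:inverse}
Each $\gamma\in\Gr_0^\lambda$ comes from a $\Gg_m$-equivariant framed bundle, unique up to a unique isomorphism. This bundle lies in $\Bun_G^\lambda(\Aa^2/\Gg_m)$.
\end{prop}

\begin{proof}
An isomorphism of equivariant framed bundles must match their sections $s_1$ and $s_2$. If the bundles have the same $\gamma$, this rule does define an isomorphism over $U_1\cup U_2=\Pp^2\smallsetminus\{p_0\}$. It extends uniquely over $p_0$, because $G$ is affine and regular functions on a smooth surface extend across a point.

For existence, write $\gamma(t^{-1})=q_1(t)\,t^\lambda q_2(t)$ with $q_1,q_2\in G[t]$. Glue trivial bundles on $U_0,U_1,U_2$, with sections $s_0,s_1,s_2$, by~\eqref{eqn:transition} and
\begin{equation}\label{eqn:glue}
s_0=s_2\,q_1(tu)\,u^\lambda,\qquad s_0=s_1\,q_2(tu)^{-1}\,t^{-\lambda}.
\end{equation}
These rules are compatible because $(tu)^\lambda=u^\lambda t^\lambda$. They are respected by the action $z\cdot s_0(p)=s_0(zp)\lambda(z)$ and $z\cdot s_i(p)=s_i(zp)$ for $i=1,2$. Finally, $s_1$ and $s_2$ agree on $\ell_\infty$, where they define an equivariant framing. This bundle has transition function $\gamma$, and $\Gg_m$ acts on its fibre at $p_0$ through $\lambda$.
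\end{proof}

\subsection{$N$-equivariant bundles}\label{ss:N}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Let $(\cF,\Phi)\in\Bun_G(\Aa^2/\Gg_m)$. An isomorphism $w\cdot(\cF,\Phi)\to(\cF,\Phi)$ is the same as a lift $\tilde w$ of $w$ to $\cF$ that preserves $\Phi$ and satisfies $\tilde wz\tilde w^{-1}=z^{-1}$ for $z\in\Gg_m$. By the uniqueness of isomorphisms in Proposition~\ref{prop:inverse}, there is at most one such lift, and its square is the action of $-1\in\Gg_m$. So the action of $\Gg_m$ extends to $N$ exactly when $w$ fixes the class of $(\cF,\Phi)$, and then it extends uniquely. The bijection and the isomorphisms now follow from Theorem~\ref{thm:main} by taking fixed points in~\eqref{eqn:bf}.

For the decomposition we use the rigidity of homomorphisms~\cite[Theorem 2]{brion}: since $N$ is linearly reductive, the homomorphisms $N\to G$ are represented by a scheme $\Hom(N,G)$ in which every conjugacy class is open. Put $M=\Bun_G^\lambda(\Aa^2/N)$. The fibres at $p_0$ of the universal bundle form a principal $G$-bundle $P\to M$, and the action of $N$ on these fibres defines a morphism $P\to\Hom(N,G)$. The preimage of $\xi\in\Xi(\lambda)$ is open in $P$, so its image $\Bun_G^\xi(\Aa^2/N)$ is open in $M$. These images partition $M$, so they are also closed.
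\end{proof}

\begin{rmk}
The class $\xi$ can be computed from~\eqref{eqn:glue}. By Lemma~\ref{lem:section} we have $\tilde w\,s_2(p)=s_1(wp)$, and hence
\[
\tilde w\,s_0(t,u)=s_0(u,-t)\;u^\lambda q_2(-tu)\,q_1(tu)\,u^\lambda.
\]
The ratio of these two sections is regular on $\Aa^2$. Setting $t=0$ and then $u=0$ shows that $\xi$ is the class of the homomorphism that extends $\lambda$ and sends $w$ to $\bigl(u^\lambda q_2(0)q_1(0)u^\lambda\bigr)\big|_{u=0}$. This recovers the description of $(\Gr_0)^{\iota,\xi}$ in~\cite[Proposition 3.9]{h}.
\end{rmk}

\end{document}
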